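# The sharp reverse entropy power inequality for i.i.d. log-concave random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y$ be i.i.d. real random variables with a log-concave density. We prove that $h(X+Y)\le h(X)+\gamma$, where $\gamma$ is Euler's constant, with equality only for exponential laws. This settles the one-dimensional case of a folklore conjecture. The exponential law also maximizes the increment of Rényi entropy of every order $p\ge1$, but of no order $0<p<1$. The uniform law is the maximizer for $0<p\le2/3$. For differences $X-Y$ in $\mathbb R^n$, we find the optimal dimension-free constant for all orders $0<p<1$.

## 1. Introduction

For a random vector $X$ with density $f$, the Rényi entropy of order $p$ is
$$h_p(X)=\frac1{1-p}\log\int f^p .$$
The limiting cases are $h_1(X)=h(X)=-\int f\log f$ and $h_\infty(X)=-\log\|f\|_\infty$.

For i.i.d. real random variables, the entropy power inequality says that $h(X+Y)-h(X)\ge\frac12\log2$, with equality for Gaussians. The sharp converse under log-concavity is the subject of the following folklore conjecture, recorded by Fu and Li [FL, Conjecture 1.1].

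**Conjecture.** Among i.i.d. log-concave random vectors $X,Y$ in $\mathbb R^n$, the increment $h(X+Y)-h(X)$ is maximized by the product exponential law, for which it equals $n\gamma$.

Fu and Li also record a suspected transition for Rényi entropies: for some $p_0\in(0,1)$, the exponential law should be the maximizer for $p\ge p_0$, and the uniform law on a cube for $p\le p_0$.

### Previous results

To our knowledge the conjecture was open in every dimension, including $n=1$.

- Cover and Zhang [CZ] proved $h(X+Y)-h(X)\le n\log2$. This is the best explicit bound we know of. Note that $\log 2=0.693\ldots$ while $\gamma=0.577\ldots$. The same bound holds for $p<1$; see [MMX].
- Fu and Li [FL] obtained the sharp constant for two orders: $n\log2$ for $p=2$, and $1$ for $p=\infty$ when $n=1$.

### New results

Call a real random variable *exponential* if it is an affine image, possibly with negative slope, of a variable with density $e^{-x}\mathbf 1_{x>0}$.

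**Theorem 1.** Let $X,Y$ be i.i.d. real random variables with a log-concave density.

**(a)** We have
$$h(X+Y)\le h(X)+\gamma ,$$
with equality if and only if $X$ is exponential.

**(b)** For $1<p<\infty$,
$$h_p(X+Y)\le h_p(X)+\frac1{p-1}\log\frac{p^p}{\Gamma(p+1)},$$
with equality if and only if $X$ is exponential.

**(c)** For $0<p\le 2/3$,
$$h_p(X+Y)\le h_p(X)+\frac1{1-p}\log\frac2{p+1},$$
with equality if and only if $X$ is uniform on an interval.

**(d)** For $0<p<1$, the exponential law does not maximize $h_p(X+Y)-h_p(X)$.

Part (a) proves the conjecture for $n=1$. Part (b) recovers both one-dimensional sharp constants of [FL], at $p=2$ and as $p\to\infty$. By taking products, part (d) disproves the suspected transition in every dimension. We do not settle the conjecture for $n\ge2$, and we do not find the sharp constant for $2/3<p<1$.

More is known about differences. Madiman and Kontoyiannis [MK] conjectured that $h(X-Y)\le h(X)+n\log2$. Melbourne and Tkocz [MT] proved the Rényi analogue for $p\ge2$. As reported in [FL], Han, Zhan, Zhou and Zhu have since settled all orders $p\ge1$. For $0<p<1$, the best bound we know of is $h_p(X-Y)\le h_p(X)+n\frac{\log p}{p-1}$, from [MT]. We replace its constant by the optimal one.

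**Theorem 2.** Let $X,Y$ be i.i.d. log-concave random vectors in $\mathbb R^n$, and let $0<p<1$. Then
$$h_p(X-Y)\le h_p(X)+n\,c(p),\qquad c(p)=\frac1{1-p}\log\frac{4p^p}{(1+p)^{1+p}} .$$
No smaller constant than $c(p)$ works for all $n$.

### Method

Our proof of Theorem 1 has parallels with the approach of Białobrzeski and Nayar [BN], who minimized Rényi entropy at fixed variance among symmetric log-concave laws. They reduce to densities made of log-affine pieces and finish with arguments based on a single change of sign. The extremizer is uniform or two-sided exponential, depending on the order.

Their reduction uses extreme points. It does not apply directly here, because the increment involves both $f$ and $f*f$. Instead we reduce to log-affine densities separately on each random interval with endpoints $X,Y$ (Lemma 4). An exact identity (Lemma 3) reassembles these local estimates. A sign-change argument like theirs then handles $p>1$ (Lemma 6).

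Theorem 2 uses the other main tool of [BN], the perspective function argument, which they take from [FMW]. Rearrangement was used for $p=\infty$ in [FL], although our Lemma 5 is a different statement.

## 2. Reduction to log-affine densities on intervals

In Sections 2–5, $f$ is the density of $X$, $F$ is its distribution function, and $g=f*f$. Write $X=F^{-1}(U)$ and $Y=F^{-1}(V)$, with $U,V$ independent and uniform on $(0,1)$. Put
$$I(u)=f(F^{-1}(u)),\qquad 0<u<1 .$$
This function is positive and bounded. It is concave (see [Bo]), because its right derivative $(\log f)'_+(F^{-1}(u))$ is nonincreasing. We extend it continuously to $[0,1]$. A change of variables gives
$$\int f^p=\int_0^1I^{p-1},\qquad h(X)=-\int_0^1\log I. \tag{1}$$
All entropies of positive order of $f$ and $g$ are finite, since both densities are log-concave.

We will use twice the fact that monotone rearrangement preserves concavity. Indeed, if $\varphi$ is continuous and concave on $[0,1]$, its superlevel sets are intervals. Its nonincreasing rearrangement is therefore
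$$t\mapsto\max_{0\le z\le 1-t}\min\{\varphi(z),\varphi(z+t)\}.$$
This is a partial maximum of a jointly concave function on a convex set, so it is concave.

For $x,y$ in the interior of the support of $f$, define
$$N(x,y)=\int_{\min(x,y)}^{\max(x,y)}f(t)\,f(x+y-t)\,dt ,$$
and write $N=N(X,Y)$.

**Lemma 3.** For every $p>0$,
$$\int g^p=p\,\mathbb E N^{p-1},\qquad\text{and}\qquad h(X+Y)=-1-\mathbb E\log N .$$

*Proof.* Let $S=X+Y$. Given $S=s$, the variable $X$ has density $f(t)f(s-t)/g(s)$, and the interval between $X$ and $Y$ is centered at $s/2$. Thus $\xi=N/g(S)$ is the conditional distribution function of $|X-S/2|$, evaluated at $|X-S/2|$.

That distribution function is continuous. Hence $\xi$ is uniform on $(0,1)$ and independent of $S$. Both identities now follow from $N=\xi\, g(S)$, since $\mathbb E\xi^{p-1}=1/p$ and $\mathbb E\log\xi=-1$. ∎

For $A,B>0$, put $\Delta=\log(A/B)$ and
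$$\Lambda(A,B)=\Big(\int_0^1\frac{dt}{(1-t)A+tB}\Big)^{-1}=\frac{AB\log(A/B)}{A-B}=\sqrt{AB}\;\frac{\Delta/2}{\sinh(\Delta/2)}, \tag{2}$$
with $\Lambda(A,A)=A$. The first formula shows that $\Lambda$ is symmetric and strictly increasing in each variable. The last shows that $\Lambda(A,B)/\sqrt{AB}$ is strictly decreasing in $|\Delta|$.

The next lemma says that log-affine functions minimize $N(x,y)$ when the mass, maximum and minimum on the interval are prescribed.

**Lemma 4.** Let $x<y$ lie in the interior of the support of $f$. Let $A$ and $B$ be the maximum and minimum of $f$ on $[x,y]$. Then
$$N(x,y)\ge\Lambda(A,B)\int_x^yf .$$

*Proof.* Let $\varphi$ be the nonincreasing rearrangement of $t\mapsto\log f(x+t(y-x))$ on $[0,1]$. It is concave, with $\varphi(0)=\log A$ and $\varphi(1)=\log B$. Jensen's inequality and equimeasurability give
$$N(x,y)\ge(y-x)\exp\Big(2\int_0^1\varphi\Big),\qquad \int_x^yf=(y-x)\int_0^1e^{\varphi}.$$

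Write $\varphi=\ell+\psi$, where $\ell$ is affine and $\psi\ge0$ is concave and vanishes at $0$ and $1$. The region under the graph of $\psi$ contains a triangle of base $1$ and height $\max\psi$. Hence $2\int_0^1\psi\ge\max\psi$, and
$$\frac{N(x,y)}{\int_x^yf}\ \ge\ \frac{\exp\big(2\int\ell+2\int\psi\big)}{e^{\max\psi}\int e^\ell}\ \ge\ \frac{\exp\big(2\int\ell\big)}{\int e^{\ell}}=\Lambda(A,B).\qquad∎$$

Let $J$ be the nondecreasing rearrangement of $I$, that is,
$$J(t)=\inf\{a:|\{I\le a\}|\ge t\},\qquad 0<t\le1.$$
It is positive and concave, and (1) holds with $J$ in place of $I$. Define
$$Q(u,v)=|u-v|\,\Lambda(J(u),J(v)).$$

**Lemma 5.** The variable $N$ stochastically dominates $Q(U,V)$.

*Proof.* By Lemma 4, $N\ge P(U,V)$, where
$$P(u,v)=|u-v|\,\Lambda(\max I,\min I)$$
and the extrema are taken over the interval between $u$ and $v$. It suffices to prove $\mathbb E\Phi(P(U,V))\ge\mathbb E\Phi(Q(U,V))$ for every bounded, continuous, nondecreasing $\Phi$.

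Suppose first that every level set $\{I=a\}$ has measure zero. Put $\tau(v)=|\{I\le I(v)\}|$. Then $\tau(V)$ is uniform on $(0,1)$.

Fix $v$ with $\tau=\tau(v)<1$. By concavity, $\{u:I(u)>I(v)\}$ is an interval of length $1-\tau$ with $v$ as an endpoint. Parametrize it by $d=|u-v|\in(0,1-\tau)$.

The minimum of $I$ between $v$ and $u$ is $I(v)\ge J(\tau)$. Let $A$ be the maximum. The set $\{I\le A\}$ contains both $\{I\le I(v)\}$ and the open interval between $v$ and $u$. These two sets are disjoint, so $|\{I\le A\}|\ge\tau+d$. Thus $A\ge J(\tau+d)$, and
$$P(u,v)\ge Q(\tau+d,\tau). \tag{3}$$
Using the symmetry of $P$ and $Q$, we get
$$\mathbb E\Phi(P)=2\int_0^1\!\!\int_{\{u:\,I(u)>I(v)\}}\Phi(P(u,v))\,du\,dv\ \ge\ 2\int_0^1\!\!\int_\tau^1\Phi(Q(w,\tau))\,dw\,d\tau=\mathbb E\Phi(Q).$$

For general $I$, apply this to the strictly concave function $I(u)+\varepsilon u(1-u)$, whose rearrangement is within $\varepsilon$ of $J$. Then let $\varepsilon\to0$ and use bounded convergence. ∎

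Now put
$$r(u)=J(u)/u .$$
Since $J$ is concave and nonnegative, $r$ is nonincreasing. Hence $1\le J(u)/J(v)\le u/v$ for $v<u$. By the last formula in (2),
$$\frac{\Lambda(J(u),J(v))}{\sqrt{J(u)J(v)}}\ge\frac{\Lambda(u,v)}{\sqrt{uv}} .$$
Since $|u-v|\Lambda(u,v)=uv|\log(u/v)|$, we obtain
$$Q(u,v)\ \ge\ uv\,\Big|\log\frac uv\Big|\,\sqrt{r(u)r(v)}, \tag{4}$$
with equality if and only if $r(u)=r(v)$.

## 3. Shannon entropy: the inequality in Theorem 1(a)

The variable $|\log(U/V)|$ is standard exponential, so its logarithm has mean $-\gamma$. Also $\mathbb E\log U=-1$, and (1) gives $\mathbb E\log r(U)=1-h(X)$. By Lemma 5 and (4),
$$\mathbb E\log N\ \ge\ -2-\gamma+\big(1-h(X)\big).$$
Lemma 3 now yields
$$h(X+Y)=-1-\mathbb E\log N\le h(X)+\gamma .$$
The equality case is treated at the end of the next section.

## 4. Orders $p>1$ and the equality cases

Fix $p>1$ and put $\lambda=\frac{p-1}{2p}\in(0,\frac12)$. Let $G_a$ denote a random variable with density $t^{a-1}e^{-t}/\Gamma(a)$ on $(0,\infty)$.

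**Lemma 6.** Let $k:[0,\infty)\to[1,\infty)$ satisfy $k(0)=1$. Suppose that $\log k$ is nondecreasing and $\lambda$-Lipschitz. Then
$$2\,\mathbb E\,k(G_p)\ \ge\ 1+\mathbb E\big[k(G_1)^2\big].$$

In our application, the two extreme cases $k\equiv1$ and $k(t)=e^{\lambda t}$ correspond to the exponential and uniform laws.

*Proof.* All integrals below converge, because $k(t)\le e^{\lambda t}$, $0\le k'\le\lambda k$ almost everywhere, and $2\lambda<1$. Let
$$q(t)=e^t\,\mathbb P(G_p>t)=\frac1{\Gamma(p)}\int_0^\infty(t+w)^{p-1}e^{-w}\,dw .$$
Then $q(0)=1$, and $q$ is nondecreasing with polynomial growth. It is log-concave by Prékopa's theorem [P], which says that marginals of log-concave functions are log-concave.

Integration by parts gives
$$D(k):=\mathbb E\,k(G_p)-\frac{1+\mathbb E[k(G_1)^2]}2=\int_0^\infty k'(t)\,e^{-t}\big(q(t)-k(t)\big)\,dt. \tag{5}$$
We must show that $D(k)\ge0$. Define
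$$K(s)=\int_0^s\lambda e^{(\lambda-1)t}\big(q(t)-e^{\lambda t}\big)\,dt .$$

*Step 1: $K\ge0$.* The function $\log q(t)-\lambda t$ is concave and vanishes at $0$. So $K'$ changes sign at most once, and only from positive to negative. Since $K(0)=0$, it suffices to check that $K(\infty)\ge0$. By (5) with $k(t)=e^{\lambda t}$,
$$K(\infty)=(1-\lambda)^{-p}-\frac12\Big(1+\frac1{1-2\lambda}\Big)=\Big(\frac{2p}{p+1}\Big)^p-\frac{p+1}2 .$$
This is nonnegative exactly when $p\log p\ge(p+1)\log\frac{p+1}2$. That inequality is midpoint convexity of $x\log x$ at the points $1$ and $p$.

*Step 2: general $k$.* Write $k=e^{\lambda\sigma}$ and $\delta(t)=t-\sigma(t)$. Both $\sigma$ and $\delta$ are Lipschitz, nondecreasing, and zero at $0$. In particular $q(t)\ge q(\sigma(t))$. So (5) gives
$$D(k)\ge\int_0^\infty e^{-\delta(t)}\,(K\circ\sigma)'(t)\,dt .$$
For every $T>0$, Step 1 shows that
$$\int_0^Te^{-\delta}(K\circ\sigma)'=e^{-\delta(T)}K(\sigma(T))+\int_0^T\delta'\,e^{-\delta}\,(K\circ\sigma)\ \ge0 .$$
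Letting $T\to\infty$ finishes the proof. ∎

**Proof of the inequality in Theorem 1(b).** Put
$$k(s)=r(e^{-s/p})^{(p-1)/2},\qquad s\ge0 .$$
This function is nondecreasing, while $k(s)e^{-\lambda s}=J(e^{-s/p})^{(p-1)/2}$ is nonincreasing. So Lemma 6 applies to $k(s+\cdot)/k(s)$ for each $s\ge0$, and gives
$$2k(s)\,\mathbb E\,k(s+G_p)\ \ge\ k(s)^2+\int_s^\infty k(t)^2e^{s-t}\,dt .$$
Multiply by $e^{-2s}$ and integrate. By Fubini's theorem,
$$2\int_0^\infty e^{-2s}k(s)\,\mathbb E\,k(s+G_p)\,ds\ \ge\ \int_0^\infty k(t)^2\big(e^{-2t}+e^{-t}(1-e^{-t})\big)dt=\int_0^\infty k(t)^2e^{-t}\,dt. \tag{6}$$
By (1) and the substitution $u=e^{-t/p}$, the last integral equals $p\int f^p$.

Now combine Lemma 3, Lemma 5 and (4), and substitute $u=e^{-s/p}$, $v=e^{-t/p}$:
$$\begin{aligned}
\int g^p&\ge p\int_0^1\!\!\int_0^1\Big(uv\,\Big|\log\frac uv\Big|\sqrt{r(u)r(v)}\Big)^{p-1}du\,dv\\
&=p^{-p}\int_0^\infty\!\!\int_0^\infty|s-t|^{p-1}e^{-s-t}k(s)k(t)\,ds\,dt\\
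&=p^{-p}\,\Gamma(p)\cdot2\int_0^\infty e^{-2s}k(s)\,\mathbb E\,k(s+G_p)\,ds .
\end{aligned}$$
Together with (6), this gives
$$\int (f*f)^p\ \ge\ \frac{\Gamma(p+1)}{p^p}\int f^p ,$$
which is the inequality in (b). ∎

**Equality in (a) and (b).** The increment is invariant under affine maps. For $f(x)=e^{-x}\mathbf 1_{x>0}$ we have $g(s)=se^{-s}\mathbf 1_{s>0}$. Then
$$\int f^p=\frac1p,\qquad\int g^p=\frac{\Gamma(p+1)}{p^{p+1}},\qquad h(X)=1,\qquad h(X+Y)=1+\gamma .$$
So exponential variables give equality.

Conversely, suppose equality holds for some $p\in[1,\infty)$. Let $\Phi(t)=t^{p-1}$ if $p>1$, and $\Phi=\log$ if $p=1$. Since $\Phi$ is strictly increasing, (4) must be an equality almost everywhere. We must also have
$$\mathbb E\Phi(N)=\mathbb E\Phi(Q(U,V)). \tag{7}$$

Equality in (4) forces $J(u)=cu$ for some $c>0$. Thus the level sets of $I$ are null, and for $0\le a\le c$ the interval $\{I\ge a\}$ has length $1-a/c$. Its left endpoint is convex in $a$ and its right endpoint is concave. Their difference is affine, so both are affine. Consequently there is $\theta\in[0,1]$ such that
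$$I(u)=\frac{cu}{\theta}\ \text{ on }(0,\theta),\qquad I(u)=\frac{c(1-u)}{1-\theta}\ \text{ on }(\theta,1).$$

Suppose $0<\theta<1$. For $0<v<u<\theta$, in the notation of Lemma 5, we have $\tau=v/\theta$ and
$$A=c(\tau+d/\theta)>J(\tau+d).$$
So (3) is strict on a set of positive measure, which contradicts (7).

Hence $I(u)=cu$ or $I(u)=c(1-u)$. That is, $F'=cF$ or $F'=c(1-F)$ in the interior of the support, and $X$ is exponential. ∎

## 5. Orders $p<1$

**Proof of Theorem 1(c).** Put $b=1-p\in[\frac13,1)$. We use Lin's inequality between the logarithmic mean and the power mean of order $1/3$ [L], in the form
$$\frac{\sinh3t}{3t}\le\cosh^3t=\frac{\cosh 3t+3\cosh t}4 .$$
It follows by comparing Taylor coefficients, since $9^j/(2j+1)\le(9^j+3)/4$ for all $j\ge0$. It is strict for $t\ne0$.

Take $t=\Delta/6$ in (2), and use the monotonicity of power means. This gives
$$\frac1{\Lambda(A,B)}\le\Big(\frac{A^{-1/3}+B^{-1/3}}2\Big)^3\le\Big(\frac{A^{-b}+B^{-b}}2\Big)^{1/b}, \tag{8}$$
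and the first inequality is strict unless $A=B$.

The minimum of the concave function $I$ on an interval is attained at an endpoint. So Lemma 4 and the monotonicity of $\Lambda$ give $N\ge|U-V|\,\Lambda(I(U),I(V))$. By Lemma 3, (8) and symmetry,
$$\int g^p=p\,\mathbb EN^{-b}\le p\int_0^1\!\!\int_0^1|u-v|^{-b}I(u)^{-b}\,dv\,du=\int_0^1I(u)^{-b}\big(u^p+(1-u)^p\big)\,du .$$

The function $I(u)^{-b}+I(1-u)^{-b}$ is convex and symmetric about $\frac12$, so it is nonincreasing on $(0,\frac12]$. The weight $u^p+(1-u)^p$ is symmetric about $\frac12$, increases on $(0,\frac12]$, and has mean $2/(p+1)$. Chebyshev's integral inequality on $(0,\frac12)$ therefore gives
$$\int g^p\le\frac2{p+1}\int_0^1I^{-b}=\frac2{p+1}\int f^p .$$

This is the inequality in (c). Equality forces equality in (8) for almost every pair $(I(u),I(v))$. Then $I$ is constant and $X$ is uniform. Conversely, for $f=\mathbf 1_{[0,1]}$ we have $\int g^p=2/(p+1)$. ∎

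**Proof of Theorem 1(d).** Fix $0<p<1$. Let $f_L(x)=Z^{-1}e^{-x}\mathbf 1_{[0,L]}(x)$, where $Z=1-e^{-L}$. For $s\ge0$,
$$(f_L*f_L)(s)=Z^{-2}e^{-s}\min\{s,(2L-s)_+\}.$$
Therefore
$$\int f_L^p=Z^{-p}\,\frac{1-e^{-pL}}p,\qquad\int(f_L*f_L)^p=Z^{-2p}\Big(\frac{\Gamma(p+1)}{p^{p+1}}-e^{-pL}\varepsilon_L\Big),$$
where
$$\varepsilon_L=\int_0^\infty\big((L+t)^p-(L-t)_+^p\big)e^{-pt}\,dt .$$

Since $p<1$, the integrand is at most $(2t)^pe^{-pt}$ and tends to $0$ pointwise as $L\to\infty$. Hence $\varepsilon_L\to0$. Also $Z=1+o(e^{-pL})$. It follows that
$$\frac{\int(f_L*f_L)^p}{\int f_L^p}=\frac{\Gamma(p+1)}{p^p}\Big(1+e^{-pL}+o(e^{-pL})\Big).$$
For large $L$ this exceeds $\Gamma(p+1)/p^p$, the value for the exponential law. Since $1/(1-p)>0$, the density $f_L$ has a strictly larger entropy increment. ∎

Because $\gamma>\frac12$, continuity in $p$ shows that the uniform law is not a maximizer either when $p<1$ is close enough to $1$.

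## 6. Differences: proof of Theorem 2

Now let $f$ be the density of $X$ in $\mathbb R^n$, and let $g$ be the density of $X-Y$. For $t>0$ put
$$f_t(x)=f(x/t)^t,\qquad M(t)=\int f_t=t^n\int f^t .$$
The perspective of a convex function is convex, so $f_t(x)$ is jointly log-concave in $(t,x)$; see the proof of [BN, Lemma 3]. By Prékopa's theorem,
$$\Psi(t,z)=\int f_t(x+z)f_t(x)\,dx$$
is jointly log-concave in $(t,z)$. It satisfies
$$\Psi(1,z)=g(z),\qquad\Psi(t,0)=2^{-n}M(2t),\qquad\int\Psi(t,z)\,dz=M(t)^2 .$$

Let $\rho=\frac{2p}{1+p}\in(p,1)$. Then $(\rho,pz)=p\,(1,z)+(1-p)\,(\rho/2,0)$, and so
$$\Psi(\rho,pz)\ge g(z)^p\big(2^{-n}M(\rho)\big)^{1-p}.$$
Integrating in $z$ gives
$$\int g^p\le\Big(\frac{2^{1-p}}p\Big)^nM(\rho)^{1+p}=\Big(\frac{4p^p}{(1+p)^{1+p}}\Big)^n\Big(\int f^\rho\Big)^{1+p}.$$
Since $(1+p)(1-\rho)=1-p$, this says that $h_p(X-Y)\le h_\rho(X)+n\,c(p)$. Rényi entropy is nonincreasing in the order, so $h_\rho(X)\le h_p(X)$. This proves the inequality.

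For sharpness, let $X$ be uniform on a simplex $T$ of volume $1$. Its difference body has volume $|T-T|=\binom{2n}n$ [RS]. Let $\|\cdot\|$ be the norm with unit ball $T-T$.

If $\|z\|=s\le1$, write $z=s(a-a')$ with $a,a'\in T$. Then $(1-s)T+sa\subset T\cap(T+z)$, so $g(z)\ge(1-s)^n$. Hence
$$\int g^p\ \ge\ \binom{2n}n\,n\int_0^1s^{n-1}(1-s)^{np}\,ds .$$
As $n\to\infty$, the $n$-th root of the right side tends to
$$4\max_{0\le s\le1}s(1-s)^p=\frac{4p^p}{(1+p)^{1+p}} .$$
Since $h_p(X)=0$, the constant $c(p)$ cannot be lowered. ∎
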